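\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Rigidity from a single resonant caustic\\ in perturbed elliptic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
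A caustic of a billiard table is resonant when the trajectories tangent to it close up. We consider perturbations of a noncircular ellipse that are given by an entire function, in elliptic or in Cartesian coordinates, and are small on a large complex domain. We prove that such a table is an ellipse as soon as it keeps one resonant caustic. The caustic can be an ellipse or a hyperbola, of any period. For odd periods, analyticity and smallness in an explicit strip are enough. The same strip is the sharp threshold for the first-order break-up theorem of Pinto-de-Carvalho and Ram\'{\i}rez-Ros. The proofs continue the periodic trajectories to the points at infinity of the complex ellipse.
\end{abstract}

\section{Introduction and main results}

The billiard inside a closed convex curve has been a model problem of conservative dynamics since Birkhoff. Its phase space consists of the oriented lines that cross the table, and the billiard map sends each line to its reflection at the exit point. We refer to~\cite{Tab} for background.

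A \emph{caustic} is a curve whose tangent lines are reflected into tangent lines. It is \emph{resonant} of period $n$ when all these lines are $n$-periodic. A convex caustic is \emph{$(m,n)$-resonant} when, in addition, its polygons wind $m$ times around it. Ellipses have infinitely many resonant caustics. However, one such caustic is far from determining a smooth table. Innami~\cite{Inn} and Baryshnikov and Zharnitsky~\cite{BZ} constructed infinite-dimensional families of tables that have one.

Accordingly, the known characterizations of ellipses by real caustics use infinitely many of them. This is the case in the local theorems of Avila, De Simoi and Kaloshin~\cite{ADK}, Kaloshin and Sorrentino~\cite{KS}, Koval~\cite{Kov} and Huang~\cite{Hua}. The global results of Bialy and Mironov~\cite{BM} and of the preprint~\cite{OAI} assume a foliation. Glutsyuk~\cite{Glu2} characterized conics by one complex algebraic caustic, but his hypothesis on complex tangent lines goes beyond the existence of a real caustic.

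A complementary problem is to find the perturbations that destroy each individual resonant caustic. Pinto-de-Carvalho and Ram\'{\i}rez-Ros~\cite{PR} studied it for the ellipse
\[
Q=\{F_0=0\},\qquad F_0(x,y)=x^2/a^2+y^2/b^2-1,\qquad a>b>0 .
\]
Let $c=\sqrt{a^2-b^2}$. In the elliptic coordinates $x=c\cosh\mu\cos\varphi$, $y=c\sinh\mu\sin\varphi$, the ellipse is $\mu=\mu_0$, with $\cosh\mu_0=a/c$. Its smooth perturbations are
\begin{equation}\label{eq:Family}
\mu=\mu_0+\epsilon\mu_1(\varphi)+\Or(\epsilon^2).
\end{equation}
Their theorem assumes that $\mu_1$ is entire. It says that the resonant elliptical caustics of odd period break up if $\mu_1$ is not constant, and those of even period break up if $\mu_1'$ is not $\pi$-antiperiodic. They conjectured that the last restriction can be removed, and that hyperbolas behave in the same way. Break-up was later proved for the deformation by the curvature flow, both for ellipses~\cite{DCR} and for hyperbolas~\cite{SDC}. A high-order theory for perturbed circles was developed in~\cite{KR}.

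In this paper we replace the first-order criterion by a rigidity theorem for individual tables. We need some notation. The nonsingular caustics of $Q$ are the conics
\[
C=C_\lambda=\Big\{\frac{x^2}{a^2-\lambda^2}+\frac{y^2}{b^2-\lambda^2}=1\Big\},
\]
which are ellipses for $0<\lambda<b$ and hyperbolas for $b<\lambda<a$. Let $\Upsilon$ be the compact set of real oriented lines tangent to $C$, asymptotes included. We write
\[
\gamma_0(\varphi)=(a\cos\varphi,b\sin\varphi),\qquad
\Tset_\sigma=\{\varphi\in\Cset/2\pi\Zset:|\Im\varphi|<\sigma\},
\]
and $B_R$ for the ball of radius $R$ in $\Cset^2$. The functions that define tables are always real for real arguments.

\begin{thm}\label{thm:Main}
Let $C$ be a resonant caustic of $Q$ of period $n$, either an ellipse or a hyperbola. There exist $\sigma,R,\eta>0$ and a neighbourhood $U$ of $\Upsilon$ with the following property. Let $\tilde Q$ be one of these curves:
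\begin{enumerate}
\item[(a)] $\mu=\mu_0+f(\varphi)$, where $f$ is $2\pi$-periodic and entire, and $|f|<\eta$ on $\Tset_\sigma$;
\item[(b)] $\{F=0\}\cap B_R\cap\Rset^2$, where $F$ is entire on $\Cset^2$ and $|F-F_0|<\eta$ on $B_R$.
\end{enumerate}
If the billiard map of $\tilde Q$ has infinitely many $n$-periodic points in $U$, then $\tilde Q$ is an ellipse. In case (a), $f$ is constant.
\end{thm}

Case (b) includes algebraic curves, with constants that do not depend on the degree.

The next two theorems involve an explicit strip. Let $C_\lambda$ be the $(m,n)$-resonant elliptical caustic, with $\gcd(m,n)=1$. Let $k=c/\sqrt{a^2-\lambda^2}$ be its eccentricity and $K=K(k)$ the complete elliptic integral of the first kind. We define $h$ and $\sigma_*>0$ by
\begin{equation}\label{eq:Width}
h=\frac{4K}{\operatorname{lcm}(2,n)},\qquad
\cosh\sigma_*=\frac{1}{k\sn(h/2,k)} .
\end{equation}
Only elliptical caustics can have odd period, since every chord tangent to a confocal hyperbola crosses the major axis.

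\begin{thm}\label{thm:Odd}
Let $n$ be odd and $\sigma>\sigma_*$. There exist $\eta>0$ and a neighbourhood $U$ of $\Upsilon$ with the following property. Let $\gamma:\Tset_\sigma\to\Cset^2$ be holomorphic, with $|\gamma-\gamma_0|<\eta$. If the billiard map of $\gamma(\Rset)$ has infinitely many $n$-periodic points in $U$, then $\gamma(\Rset)$ is an ellipse.
\end{thm}

As in~\cite{PR}, a resonant elliptical caustic $C$ \emph{persists} under~(\ref{eq:Family}) when, for all small $\epsilon$, the perturbed table has an $(m,n)$-resonant caustic $C+\Or(\epsilon)$.

\begin{thm}\label{thm:First}
Let $C$ be the $(m,n)$-resonant elliptical caustic.
\begin{enumerate}
\item[(i)] Let $\mu_1$ be holomorphic in $\Tset_\sigma$ for some $\sigma>\sigma_*$. Assume that $\mu_1$ is not constant if $n$ is odd, and that $\mu_1'$ is not $\pi$-antiperiodic if $n$ is even. Then $C$ does not persist under~(\ref{eq:Family}).
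\item[(ii)] This fails for $\sigma=\sigma_*$. If $\mu_1=1/(\cosh^2\sigma_*-\cos^2\varphi)$, then $C$ persists for some smooth remainder in~(\ref{eq:Family}).
\item[(iii)] If $n$ is even, $\mu_1$ is smooth and $\mu_1'$ is $\pi$-antiperiodic, then $C$ persists for some smooth remainder in~(\ref{eq:Family}).
\end{enumerate}
\end{thm}

Part (i) contains the theorem of~\cite{PR}.

The idea of looking at the points at infinity of the complex ellipse comes from~\cite{PR}, where they are the singularities of the Melnikov potential. Sums of that kind were also studied by Corvaja and Zannier~\cite{CZ}. Huang~\cite{Hua} uses a sum of odd period to continue a linearized displacement through infinity, as we do in Theorem~\ref{thm:First}(i). The new step is to continue the periodic trajectories themselves. For odd $n$ one vertex goes to infinity, and the reflection law there becomes a regular differential equation for the table. For even $n$ two vertices go to infinity together, and we control them with a maximum principle. In both cases the complex table closes up into a conic.

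\begin{remark}
Let $Q_\epsilon$ be tables of type (a) or (b) whose defining functions tend to $0$ or $F_0$, uniformly on complex compact sets, as $\epsilon\to0$. Assume that $f$ is not constant, or that $Q_\epsilon$ is not an ellipse, for $\epsilon\ne0$. By Theorem~\ref{thm:Main}, every resonant caustic breaks up. Examples are $\mu=\mu_0+\epsilon\mu_1(\varphi)$ with any nonconstant entire $\mu_1$, and the irreducible curves $F_0+\epsilon y^d=0$ with $d\ge3$. Thus both conjectures of~\cite{PR} hold when the whole perturbation is entire. By Theorem~\ref{thm:First}(iii), the one on even periods is false if arbitrary smooth remainders are allowed.
\end{remark}

\begin{remark}
If $C$ is an ellipse, then $\Upsilon$ contains all periodic points of $Q$ of type $(m,n)$. By compactness, $U$ contains all those of any sufficiently close table. Hence, for small $\eta$, the nonelliptic tables in Theorems~\ref{thm:Main} and~\ref{thm:Odd} have only finitely many periodic trajectories of type $(m,n)$.
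\end{remark}

\begin{remark}
Our constants depend on the caustic, and circles are excluded. The theorems of~\cite{ADK,KS,Kov,Hua} need infinitely many caustics but only finite smoothness, so ours do not contain them. Some strong regularity is unavoidable with a single caustic, in view of~\cite{BZ}.
\end{remark}

The paper is organized as follows. Section~\ref{sec:Maps} contains two general lemmas of complex analysis. Section~\ref{sec:Reflections} deals with the two kinds of singular reflections that we meet. The complex billiard in the ellipse is described in Section~\ref{sec:Ellipse}, and the theorems are proved in Section~\ref{sec:Proofs}.

\section{Continuation of resonant curves in holomorphic maps}\label{sec:Maps}

Let $V$ be a connected smooth complex curve in a complex surface. We say that a holomorphic map $A$ defined near $V$ is a \emph{shear along $V$} if around every point of $V$ there are coordinates $(t,w)$ in which
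\begin{equation}\label{eq:Shear}
V=\{w=0\},\qquad A(t,w)=(t+\tau(w),w),\qquad \tau(0)=0,\quad\tau'(0)\ne0 .
\end{equation}
Positive powers of a shear are shears. If a curve crosses $V$ transversally, then it is transverse at that point to its image under a shear.

The first lemma is a holomorphic version of the two-graph construction in~\cite[\S2]{PR}.

\begin{lem}\label{lem:Propagation}
Let $A$ be a shear along $V$. Let $A_\nu$ be holomorphic maps which, near each point of $V$, are defined for large $\nu$ and converge uniformly to $A$. Assume that the $A_\nu$ have nonisolated fixed points that converge to a point of $V$. Then every point of $V$ lies in a disc $\Delta\subset V$ that is a uniform limit of holomorphic discs of fixed points of $A_\nu$.
\end{lem}

\begin{proof}
Take a small bidisc $\Delta\times\{|w|<w_0\}$ in a chart~(\ref{eq:Shear}). By Rouch\'e's theorem, for large $\nu$ the points of the bidisc whose coordinate $t$ is preserved by $A_\nu$ form a holomorphic graph $w=w_\nu(t)$, with $w_\nu\to0$. The fixed points are the zeros of a holomorphic function on this graph. If one of them is not isolated, the whole graph is fixed. Hence the set of points of $V$ that are limits of nonisolated fixed points either contains $\Delta$ or misses it. This set is nonempty and $V$ is connected, so it is all of $V$.
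\end{proof}

The second lemma is the key to even periods. Its two curves $\Phi_i=0$ will be the ends of the perturbed table, and $s=0$ will be the line at infinity. Nothing is assumed about the behaviour of $\Phi_i$ as $s\to0$.

\begin{lem}\label{lem:Removal}
Let $0<2r<\kappa\le1$ and $\beta>0$ satisfy
\begin{equation}\label{eq:Small}
128\,r^2\log(1+r^{-2})<\beta^2 .
\end{equation}
For $i=1,2$, let $G_i(s_1,v_1,s_2,v_2)$ be holomorphic near the polydisc $|s_1|,|s_2|\le\kappa$, $|v_1|,|v_2|\le\beta$, with $|G_i|\le1$ on it. Let $\Phi_i(s,v)$ be holomorphic near $\{0<|s|\le\kappa,\ |v|\le\beta\}$. Assume that:
\begin{enumerate}
\item[(i)] in $\{r\le|s|\le\kappa,\ |v|\le\beta\}$, the zeros of $\Phi_i$ form a holomorphic graph $v=g_i(s)$, on which $\partial_v\Phi_i\ne0$, $|g_i|\le\beta/8$ and $|g_i'|\le r^2$;
\item[(ii)] $|G_i|>r^2$ at the points of the polydisc with $|s_i|=\kappa$ and $|s_{3-i}|\le2r$;
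\item[(iii)] the four equations $v_i=g_i(s_i)$, $G_i=g_i'(s_i)$ hold along some nonconstant holomorphic disc contained in $\{r<|s_1|,|s_2|<2r\}$.
\end{enumerate}
Then $g_1$ extends holomorphically to the disc $|s|\le\kappa$.
\end{lem}

\begin{proof}
Let $\Omega=\{0<|s_i|<\kappa,\ |v_i|<\beta,\ i=1,2\}$. Let $Y\subset\Omega$ be the analytic set
\[
\Phi_i(s_i,v_i)=0,\qquad
\partial_s\Phi_i(s_i,v_i)+G_i\,\partial_v\Phi_i(s_i,v_i)=0,\qquad i=1,2 .
\]
Where $|s_i|\ge r$, the $i$th pair of equations says that $v_i=g_i(s_i)$ and $G_i=g_i'(s_i)$. In particular $|G_i|\le r^2$ there. By (ii) and compactness, there is $\kappa_1<\kappa$ such that
\begin{equation}\label{eq:Confined}
\min(|s_1|,|s_2|)\le2r\ \Longrightarrow\ \max(|s_1|,|s_2|)\le\kappa_1\qquad\text{on } Y .
\end{equation}
Hence $Y\cap\{|s_1|,|s_2|>r\}$ is a proper analytic subset of the product of the two graphs, which is a connected surface. An irreducible component of $Y$ that contains the disc in (iii) therefore has dimension one. Let $X$ be its normalization. It is a connected noncompact Riemann surface with a proper map to $\Omega$. The identity
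\begin{equation}\label{eq:Slope}
\rmd v_i=G_i\,\rmd s_i
\end{equation}
holds on the nonempty open subset of $X$ where $|s_i|>r$, so it holds on $X$.

\emph{Step 1: a maximum principle.} Let $O\subset X$ be open, with $\sup_O|s_i|<\kappa$ and $\sup_O|v_i|<\beta$ for $i=1,2$. Let $u$ be bounded and continuous on $\overline O$ and subharmonic in $O$. We claim that $u\le\sup_{\partial O}u$.

For $\varepsilon>0$, the function $u+\varepsilon\log|s_1s_2|$ is subharmonic in $O$ and is at most $u$. Its superlevel sets in $\overline O$ are compact, so it has a maximum. If this maximum is attained in $O$, the function is constant on a component of $O$. That component is then relatively compact, so it has a boundary point. Thus the maximum is always attained on $\partial O$. The claim follows as $\varepsilon\to0$.

\emph{Step 2: the Euclidean norm of $v=(v_1,v_2)$ is less than $\beta/2$ on $X$.} We have $\|v\|<\beta/4$ wherever $|s_1|,|s_2|\ge r$. If the assertion fails, connectedness gives a point of $X$ at which $v$ takes a value $v^0$ of norm $\beta/2$. Let $O=\{\|v-v^0\|<\beta/4\}\subset X$. On $O$ we have $\beta/4<\|v\|<3\beta/4$, and so $\min|s_i|<r$. By~(\ref{eq:Confined}), Step 1 applies to $O$. Put
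\[
\chi(s)=4r^2\log(1+|s|^2/r^2),\qquad u=\chi(s_1)+\chi(s_2)-\|v-v^0\|^2 .
\]
The derivative $\chi_{s\bar s}=4r^4/(r^2+|s|^2)^2$ is at least $1$ for $|s|\le r$, and at least $r^4$ for $|s|\le1$. Thus $\chi_{s\bar s}(s_i)\ge|G_i|^2$ on $X$. In a local coordinate $z$ of $X$, identity~(\ref{eq:Slope}) gives
\[
u_{z\bar z}=\sum_{i=1}^2\big(\chi_{s\bar s}(s_i)-|G_i|^2\big)\,|\rmd s_i/\rmd z|^2\ge0 .
\]
Now $u>0$ at the point where $v=v^0$, whereas $u\le8r^2\log(1+r^{-2})-\beta^2/16<0$ on $\partial O$. This contradicts Step 1.

\emph{Step 3: extension.} By Step 2 and~(\ref{eq:Confined}), Step 1 applies to $O=\{|s_1|<2r\}\subset X$. Let $s^0$ be a value of $s_1$ on the disc in (iii). Taking $u=|P(s_1,v_1)|$, we get
\begin{equation}\label{eq:Hull}
|P(s^0,g_1(s^0))|\le\max_{|s|=2r}|P(s,g_1(s))|
\end{equation}
for every polynomial $P$. Wermer's maximality theorem~\cite{Wer} states that if a continuous function $g$ on a circle is not the boundary value of a holomorphic function in the disc, then the polynomials in $s$ and $g$ are uniformly dense in the continuous functions on the circle. If this were the case for $g_1$ on $|s|=2r$, some $P_0(s,g_1(s))$ would approximate $1/(s-s^0)$. Then $P=1-(s-s^0)P_0$ would violate~(\ref{eq:Hull}). Hence the Laurent series of $g_1$ has no negative powers.
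\end{proof}

\section{Singular reflections in complex billiard tables}\label{sec:Reflections}

We extend the scalar product $\langle\cdot,\cdot\rangle$ bilinearly to $\Cset^2$, as in~\cite{Glu1,Fie}. A direction $p$ is \emph{isotropic} when $\langle p,p\rangle=0$. A point of a curve is isotropic when its tangent is. Let $\cL$ be the space of oriented nonisotropic lines. Such a line has a unit vector $p=(\cos\psi,\sin\psi)$ and an equation $x\sin\psi-y\cos\psi=M$, so $(\psi,M)$ are coordinates on $\cL$. We denote by $\Pi_q\subset\cL$ the pencil of lines through a point $q\in\CP$.

Let a line meet a holomorphic curve transversally at a finite nonisotropic point, with normal vector $\mathbf n$. The reflected line passes through that point and has unit vector
\begin{equation}\label{eq:Reflection}
p^+=p^--2\langle p^-,\mathbf n\rangle\,\mathbf n/\langle\mathbf n,\mathbf n\rangle ,
\end{equation}
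where $p^-$ is the incoming unit vector. We call this an \emph{ordinary reflection}. It is a local biholomorphism of $\cL$ that preserves $\rmd\psi\wedge\rmd M$, by the same computation as in the real case. It depends continuously on the curve. Here and below, continuity refers to uniform convergence on fixed complex neighbourhoods.

\begin{lem}\label{lem:Double}
Let $q$ be an isotropic point, but not an inflection point, of a smooth holomorphic curve. Let $\ell\in\Pi_q$. The lines close to $\ell$ that miss $q$ are reflected twice near $q$. This double reflection extends holomorphically to a neighbourhood of $\ell$ in $\cL$, and the extension depends continuously on the curve.
\end{lem}

\begin{proof}
Place the origin at $q$ and use coordinates $(Z,W)=(x\pm\rmi y,x\mp\rmi y)$, in which the curve is $W=\phi(Z)$ with $\phi(0)=\phi'(0)=0\ne\phi''(0)$. The unit vectors are $(1/\zeta,\zeta)$, with slope $\zeta^2$. The reflection at the point of abscissa $Z$ is $\zeta\mapsto\phi'(Z)/\zeta$.

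As coordinates of a line near $\ell$ we take $\zeta$ and the abscissa $Z_1$ of its impact. The abscissa $Z_2$ of the next impact solves
\[
\frac{\phi(Z_2)-\phi(Z_1)}{Z_2-Z_1}=\frac{\phi'(Z_1)^2}{\zeta^2}.
\]
The left side is holomorphic, with linear part $\phi''(0)(Z_1+Z_2)/2$. So there is a unique small solution $Z_2=-Z_1+\Or(Z_1^2)$, and it is holomorphic in $(Z_1,\zeta)$. The final direction $\zeta\phi'(Z_2)/\phi'(Z_1)$ is then holomorphic too, and it equals $-\zeta$ when $Z_1=0$. The simple zero of $\phi'$ persists under perturbation. Hence the same formulae apply to nearby curves after a small translation, which gives the continuity.
\end{proof}

Two lines through a finite point $q$, with unit vectors $p^-\ne p^+$, determine the mirror that reflects the first into the second. Its tangent is the kernel of $\langle p^+-p^-,\rmd q\rangle$. We call it the \emph{mirror direction}. It remains regular at infinity.

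\begin{lem}\label{lem:Infinity}
Let $\ell^-\ne\ell^+$ be lines of $\cL$ with the same unit vector, and let $\omega\in\CP$ be their point at infinity. Near $\ell^\pm$, the pencil $\Pi_q$ is a smooth curve that depends holomorphically on $q$ near $\omega$. The mirror direction of two lines of $\Pi_q$ close to $\ell^-$ and $\ell^+$ extends holomorphically to the points $q$ at infinity.
\end{lem}

\begin{proof}
Write $q=(\cos\alpha,\sin\alpha)/\varrho$. Then $(\varrho,\alpha)$ are coordinates on $\CP$ near $\omega$, where $\varrho=0$ and $\alpha$ is the angle of $\ell^\pm$. The pencil is $\psi=\alpha+\arcsin(\varrho M)$. On it,
\[
\langle p,\rmd q\rangle=M\,\rmd\alpha-\varrho^{-2}\sqrt{1-\varrho^2M^2}\,\rmd\varrho .
\]
Dividing $\langle p^+-p^-,\rmd q\rangle$ by $M_+-M_-\ne0$, we find that the mirror direction is
\begin{equation}\label{eq:Mirror}
\rmd\alpha+\frac{M_++M_-}{\sqrt{1-\varrho^2M_+^2}+\sqrt{1-\varrho^2M_-^2}}\,\rmd\varrho=0 .
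\end{equation}
This expression is holomorphic at $\varrho=0$.
\end{proof}

\section{Resonant caustics in complex elliptic billiard tables}\label{sec:Ellipse}

We fix a resonant caustic $C=C_\lambda$ of period $n$. Then $n\ge3$, since two-periodic trajectories lie on the axes. Let $\cQ,\cC\subset\CP$ be the complexifications of $Q$ and $C$. They meet transversally at the four finite points where $a^2\sin^2\varphi+b^2\cos^2\varphi=\lambda^2$. Being confocal, they have the same four isotropic tangents, and these are their only common tangents. The isotropic points of $\cQ$ satisfy $|\Im\varphi|=\mu_0$.

We use the description of Poncelet's theorem by Griffiths and Harris~\cite{GH}. The set
\[
E=\{(q,\ell):q\in\cQ\cap\ell,\ \ell\text{ tangent to }\cC\}
\]
is a complex torus. Let $T(q,\ell)=(q',\ell')$, where $\ell'$ is the other tangent through $q$ and $q'$ is the other point of $\cQ\cap\ell'$. Then $T$ is a translation of $E$. For $t\in E$ we write $T^jt=(q_j,\ell_j)$, so the vertex $q_j$ joins $\ell_j$ and $\ell_{j+1}$.

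Let $E^\circ$ be $E$ minus the four points with isotropic $\ell$. Put
\[
\Lambda=a^2\sin^2\psi+b^2\cos^2\psi-M^2,\qquad
J=ab\,\langle p,D^{-2}q\rangle,\qquad D=\diag(a,b).
\]
A line of $\cL$ is tangent to $\cC$ if and only if $\Lambda=\lambda^2$, and $\Lambda=J^2$ at each finite point $q$ where it meets $\cQ$; see~\cite[\S4]{PR}. The sign of $J$ changes from one end of a chord to the other, and under reflection. Given $(q,\ell)\in E^\circ$, we orient $\ell$ so that $J=\lambda$ at $q$, or $J=-\lambda$ at the other end. This identifies $E^\circ$ with the regular level curve $\{\Lambda=\lambda^2\}\subset\cL$, and $T$ with the billiard map. We keep the name $T$ for the billiard map on nearby lines. The translation $T$ has order $n$.

A trajectory in $E$ can fail to consist of ordinary reflections in two ways.
\begin{itemize}
\item A line $\ell_{j+1}$ is isotropic. Then $q_j=q_{j+1}$ is an isotropic point. It does not lie on $\cC$, so $\ell_j$ and $\ell_{j+2}$ are not isotropic. Near $\ell_j$, the map $T^2$ is the double reflection of Lemma~\ref{lem:Double}. Every isotropic vertex arises in this way.
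\item A vertex $q_j$ is at infinity. Then $\ell_j\ne\ell_{j+1}$, because $q_j\notin\cC$. These lines have the same unit vector. Indeed, in~(\ref{eq:Reflection}) with $\mathbf n=D^{-2}q$ we have $\langle p^-,\mathbf n\rangle=\lambda/ab$, and $\mathbf n/\langle\mathbf n,\mathbf n\rangle\to0$ as $q\to q_j$, since $a\ne b$. The conic $\cQ$ is transverse to $\ell_j$ and to $\{\varrho=0\}$, and~(\ref{eq:Mirror}) can be solved for $M_+$. So $T$ extends holomorphically near $\ell_j$ in $\cL$, and it maps $\Pi_{q_j}$ into itself.
\end{itemize}
These extensions preserve $\Lambda$ and $\rmd\psi\wedge\rmd M$ by continuity. In particular they are local biholomorphisms.

From now on, $N=n$ if $n$ is odd and $N=n/2$ if $n$ is even. Thus $N\ge2$.

\begin{lem}\label{lem:Twist}
There is a symmetry $S=\diag(\pm1,\pm1)$, equal to the identity when $n$ is odd, such that $ST^N$ is a shear along $E^\circ$. In particular, $T^n$ is a shear. If $q_0$ is at infinity, then $q_j$ is at infinity exactly when $N$ divides $j$.
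\end{lem}

\begin{proof}
The three nontrivial symmetries act on $E$ without fixed points. Indeed, an invariant line through a fixed point of $\cQ$ is an axis, the line at infinity, or a nonisotropic tangent of $\cQ$, and none of these is tangent to $\cC$. Hence they act as the three translations of order two. The four points of $E$ with $q$ at infinity form one orbit of the symmetry group. The cyclic group generated by $T$ has no element of order two if $n$ is odd, and has only $T^{n/2}$ if $n$ is even. This proves the last claim, and gives a symmetry $S$ such that $A=ST^N$ is the identity on $E$.

By the discussion above, $A$ is holomorphic near $E^\circ$ and preserves $\Lambda$ and the area form. Take local coordinates $(t,w)$ with $w=\Lambda-\lambda^2$ and $\rmd t\wedge\rmd w=\rmd\psi\wedge\rmd M$. Then $A(t,w)=(t+\tau(w),w)$ with $\tau(0)=0$. The coordinate $t$ is unique up to adding a function of $w$, so the germ $\tau$ is the same at all points of the connected curve $E^\circ$. Since $T^n=A^{n/N}$, it remains to see that $\rmd T^n$ is not the identity on $\Upsilon$.

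For an elliptical caustic, this is the fact that the powers of a twist map twist along its smooth rotational invariant circles~\cite[\S2]{PR}. For a hyperbola, $n$ is even and $T^n$ advances each component of the real curve $\Lambda=\lambda^2$ by $n\rho(\lambda)$ turns, where
\[
2\rho(\lambda)=\frac{\int_0^{b^2}\varpi\,\rmd z}{\int_{\lambda^2}^{a^2}\varpi\,\rmd z},\qquad
\varpi=\big((a^2-z)(\lambda^2-z)(b^2-z)\big)^{-1/2};
\]
see~\cite[\S3]{CR}. So we need $\rho'\ne0$. The denominator is a complete elliptic integral, equal to $\int_{-\infty}^{b^2}\varpi\,\rmd z$. Thus $2\rho=I_+/(I_++I_-)$, where $I_+$ and $I_-$ are the integrals of $\varpi$ over $(0,b^2)$ and $(-\infty,0)$. The derivative $\partial_\lambda\log\varpi=-\lambda/(\lambda^2-z)$ is less than $-1/\lambda$ on the first interval and greater than $-1/\lambda$ on the second. Hence $(I_+/I_-)'<0$ and $\rho'<0$.
\end{proof}

On the halves $\pm\Im\varphi>0$ of $\cQ$ we use the variables
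\[
s=\rme^{\pm\rmi\varphi},\qquad v=\mu-\mu_0 ,
\]
which we call the upper and the lower chart. They are holomorphic coordinates on $\CP$ near $\{|s|<\rme^{-\mu_0},\ v=0\}$. For $s\ne0$ this holds because the Jacobian $c^2(\cosh^2\mu_0-\cos^2\varphi)$ does not vanish. For $s=0$ it follows from
\[
\frac1x=\frac{2s}{c(1+s^2)\cosh\mu},\qquad
\frac yx=\pm\rmi\,\frac{1-s^2}{1+s^2}\tanh\mu .
\]
In these charts $\cQ$ is $v=0$ and the line at infinity is $s=0$. The symmetries preserve $|s|$.

Let $V_\sigma$ be the set of $t\in E$ whose vertices are all nonisotropic and lie in $\gamma_0(\Tset_\sigma)$. It is open and contains $\Upsilon$. It is connected for large $\sigma$. Indeed, its complement then consists of finitely many points and the disjoint translates of one small closed disc by the finite group generated by $T$ and the symmetries.

For the $(m,n)$-resonant elliptical caustic we can be explicit. In this case
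\begin{equation}\label{eq:Jacobi}
q_j=\big(a\sn(t+j\delta),\,-b\cn(t+j\delta)\big),\qquad \delta=4Km/n ,
\end{equation}
with modulus $k$; see~\cite{CF} and~\cite[\S2]{DCR}. Let $K'=K(\sqrt{1-k^2})$. The map $t\mapsto q_0$ is a double cover of $\cQ$ by $\Cset/(4K\Zset+4\rmi K'\Zset)$, branched over $\cQ\cap\cC$. So this torus is $E$, and~(\ref{eq:Jacobi}) holds for complex $t$. We write $q_j=\gamma_0(\varphi_j)$. If $n$ is even, then $q_N=-q_0$.

\begin{lem}\label{lem:Strip}
Let $C$ be an elliptical caustic. The two discs $|s|<\rme^{-\sigma_*}$ of $\cQ$ contain no isotropic point and no point of $\cC$. If $q_0$ lies in one of them, then $q_j\in\gamma_0(\Tset_{\sigma_*})$ whenever $N$ does not divide $j$. The set $V_\sigma$ is connected for every $\sigma>\sigma_*$.
\end{lem}

\begin{proof}
Define $\xi\in(0,1)$ by $\xi+1/\xi=2/k$. The points of $\cQ\cap\cC$ are $s=\pm\xi$. We have $\cos\varphi_0=\sn t$ and $(\rmd\varphi_0/\rmd t)^2=1-k^2\cos^2\varphi_0$, so
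\[
(\rmd s/\rmd t)^2=\tfrac14k^2(1-\xi^2s^2)(1-\xi^{-2}s^2).
\]
Hence the two discs $|s|<\xi$ have four disjoint lifts to $E$, of the form $t=t_*\pm H(s)$. Here $t_*$ is one of the poles $\pm\rmi K'$, $2K\pm\rmi K'$, and
\[
H(s)=\frac2k\int_0^s\frac{\rmd z}{\sqrt{(1-\xi^2z^2)(1-\xi^{-2}z^2)}} .
\]
The function $H$ is odd and has nonnegative Taylor coefficients, so $|H(s)|\le H(|s|)$. For $0<s<\xi$, the identity $\sn(\rmi K'+u)=1/(k\sn u)$ gives $(s+1/s)/2=1/(k\sn H(s))$. Thus $H$ increases from $0$ to $K$ on this interval. By~(\ref{eq:Width}), $\rme^{-\sigma_*}<\xi$ and $H(\rme^{-\sigma_*})=h/2$.

Consequently, the distance from $\Re t$ to $2K\Zset$ is at most $h/2$ when $|s|\le\rme^{-\sigma_*}$, and is less than $h/2$ when $|s|<\rme^{-\sigma_*}$. The numbers $\delta$ and $2K$ generate $h\Zset$, and $j\delta\in2K\Zset$ only when $N$ divides $j$. So if $|s|<\rme^{-\sigma_*}$ and $N$ does not divide $j$, the distance from $\Re(t+j\delta)$ to $2K\Zset$ exceeds $h/2$. Hence $q_j\in\gamma_0(\Tset_{\sigma_*})$. In particular $q_{\pm1}\ne q_0$, so $q_0$ is not isotropic.

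Finally, $E\setminus V_\sigma$ consists of finitely many points and the closed discs $t_*+j\delta+H(\{|s|\le\rme^{-\sigma}\})$. Two of these discs are disjoint if their centres have different real parts, since $|H|<h/2$ on them. If the centres differ only in their imaginary parts, the discs are a common translate of two different lifts, so they are disjoint too. Thus $V_\sigma$ is connected.
\end{proof}

We now perturb the table. Let $\gamma_\nu:\Tset_\sigma\to\Cset^2$ be holomorphic maps that converge uniformly to $\gamma_0$. Near each point of $V_\sigma$, and for large $\nu$, the ordinary reflection in $\gamma_\nu$ defines a holomorphic map $T_\nu$, and $T_\nu\to T$.

Fix $t_0\in E$ such that $q_0\notin\cC$ lies in a disc $|s|<\rme^{-\mu_0}$, and $q_j\in\gamma_0(\Tset_\sigma)$ whenever $N$ does not divide $j$. We call $q_0$, and also $q_N$ if $n$ is even, the \emph{free vertices}. They may lie outside $\gamma_0(\Tset_\sigma)$, even at infinity. Let $(s_i,v_i)$, $1\le i\le n/N$, be the coordinates around them. The next proposition says that the part of the table inside the strip prescribes the slopes at the free vertices.

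\begin{pro}\label{pro:Slopes}
There are holomorphic functions $G_i$ and $G_{i,\nu}$ of the positions of the free vertices, with $G_{i,\nu}\to G_i$ on a fixed neighbourhood of their positions at $t_0$, such that:
\begin{enumerate}
\item[(i)] $G_i=0$ at the free vertices of the unperturbed trajectories $t\in E$ close to $t_0$.
\item[(ii)] Let $t\in V_\sigma$ be close to $t_0$ and let $\nu$ be large. On any $n$-periodic trajectory of $T_\nu$ close enough to $t$, the tangent of $\gamma_\nu$ at the $i$th free vertex is $\rmd v_i=G_{i,\nu}\,\rmd s_i$.
\item[(iii)] If $n$ is even, then $G_i$ does not vanish identically as a function of $s_i$ when the other three variables keep their values at $t_0$.
\end{enumerate}
The functions $G_i$, the neighbourhood and the required closeness of $t$ to $t_0$ do not depend on the sequence $\gamma_\nu$, and they can be kept when $\sigma$ increases.
\end{pro}

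\begin{proof}
The map $P_1=T^{N-1}$ sends a neighbourhood of $\ell_1$ to a neighbourhood of $\ell_N$. It is composed of ordinary and double reflections at points of $\gamma_0(\Tset_\sigma)$. By Lemma~\ref{lem:Double}, the same reflections in $\gamma_\nu$ give maps $P_{1,\nu}\to P_1$. If $n$ is even, we define $P_2$ and $P_{2,\nu}$ in the same way, from $\ell_{N+1}$ to $\ell_n=\ell_0$.

The pencil $\Pi_{q_0}$ is a line of the dual plane, and it is not tangent to the dual conic of $\cC$ because $q_0\notin\cC$. So it is transverse to $E^\circ$. By Lemma~\ref{lem:Twist}, $T^N\Pi_{q_0}$ is transverse to $S\Pi_{q_0}=\Pi_{q_N}$. The reflection at $q_N$ preserves $\Pi_{q_N}$, so $P_1\Pi_{q_0}$ is transverse to $\Pi_{q_N}$ at $\ell_N$. The analogous statement holds for $P_2$.

Move the free vertices to nearby points $z_i\in\CP$, with $i$ taken modulo $n/N$. By the implicit function theorem, there is a unique line $\ell_i^+\in\Pi_{z_i}$ near its unperturbed position such that $\ell^-_{i+1}:=P_i\ell_i^+$ belongs to $\Pi_{z_{i+1}}$. It depends holomorphically on the points. So does the mirror direction of $\ell_i^-$ and $\ell_i^+$ at $z_i$, by Lemma~\ref{lem:Infinity}. On unperturbed trajectories this direction is tangent to $\cQ$. Hence it has the form $\rmd v_i=G_i\,\rmd s_i$, and (i) holds. The same construction with $P_{i,\nu}$ gives $G_{i,\nu}$, and (ii) follows from the uniqueness of $\ell_i^+$. Only fixed neighbourhoods of the nonfree vertices have been used, which gives the last sentence of the statement.

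Suppose that (iii) fails for $i=1$; the other case is symmetric. Keep $z_2=q_N$ and move $z_1$ along $\cQ$. Then $\cQ$ reflects $\ell_1^-$ into $\ell_1^+$, so both $\ell_2^+$ and $T^n\ell_2^+$ belong to $\Pi_{q_N}$. The line $\ell_2^+$ is not constant, since it determines $z_1$. But $T^n$ is a shear, so $T^n\Pi_{q_N}$ and $\Pi_{q_N}$ are transverse. This is a contradiction.
\end{proof}

\section{Break-up of resonant caustics near an ellipse}\label{sec:Proofs}

We prove Theorems~\ref{thm:Main} and~\ref{thm:Odd} by contradiction. The tables of type (a) have an obvious parametrization close to $\gamma_0$ on $\Tset_\sigma$. So do those of type (b), if $R$ is large in terms of $\sigma$. Indeed, $F_0((1+u)\gamma_0)=2u+u^2$, so the equation $F((1+u)\gamma_0(\varphi))=0$ has a unique small solution $u(\varphi)$. It is holomorphic, and real for real $\varphi$.

Suppose that, for given $\sigma$ and $R$, no choice of $\eta$ and $U$ works. Then there are counterexamples $\gamma_\nu\to\gamma_0$, with $\eta\to0$, such that the maps $T_\nu^n$ have nonisolated fixed points converging to a point of $\Upsilon$. If $V_\sigma$ is connected, Lemmas~\ref{lem:Propagation} and~\ref{lem:Twist} give the following property.
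\begin{enumerate}
\item[(P)] Every point of $V_\sigma$ lies in a disc of $E$ that is a uniform limit of holomorphic discs of $n$-periodic points of $T_\nu$.
\end{enumerate}

Fix any closed annulus centred at $s=0$ inside $\rme^{-\sigma}<|s|<\rme^{-\mu_0}$ in the upper chart. For large $\nu$, the corresponding part of the curve $\gamma_\nu$ is a holomorphic graph $v=g_\nu(s)$ over it, and $g_\nu,g_\nu'\to0$. The contradiction will come from the next lemma.

\begin{lem}\label{lem:Conic}
If $\nu$ is large and $g_\nu$ extends holomorphically to the disc enclosed by the annulus, then $\gamma_\nu(\Rset)$ is an ellipse. If the table is of type (a), then $f$ is constant.
\end{lem}

\begin{proof}
By complex conjugation, the graph in the lower chart also extends. In case (a) this means that $f$, as a function of $\rme^{\rmi\varphi}$, is holomorphic on the Riemann sphere. So it is constant.

In general, we glue the two extended graphs to the part of the strip between the annuli. We obtain a compact Riemann surface on which $x$ and $y$ are holomorphic, except for at most simple poles at the two points $s=0$. The principal parts of the five functions $x,y,x^2,xy,y^2$ lie in a space of dimension four. So a nontrivial linear combination of them is holomorphic, hence constant. The oval $\gamma_\nu(\Rset)$ therefore lies on a conic.
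\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Odd}]
Property (P) holds by Lemma~\ref{lem:Strip}. Fix $\sigma'\in(\sigma_*,\sigma)$, and a lift to $E$ of the closed disc $\mathcal D=\{|s|\le\rme^{-\sigma'}\}$ of the upper chart. By Lemma~\ref{lem:Strip}, Proposition~\ref{pro:Slopes} applies at every point of the lift. The functions so obtained agree on overlaps, by the local uniqueness in their construction. By compactness, we get holomorphic functions $G_\nu(s,v)\to G(s,v)$ on a neighbourhood of $\mathcal D\times\{0\}$, with $G(s,0)=0$.

Choose a point of the lift that belongs to $V_\sigma$ and lies over some $s^0$ with $\rme^{-\sigma}<|s^0|<\rme^{-\sigma'}$. By (P) and Proposition~\ref{pro:Slopes}(ii), for large $\nu$ we have
\[
g_\nu'(s)=G_\nu(s,g_\nu(s))
\]
near $s^0$. The limit equation has the solution $v=0$ on $\mathcal D$, and $g_\nu(s^0)\to0$. By continuous dependence, for large $\nu$ the solution $g_\nu$ continues along every segment of $\mathcal D$ that starts at $s^0$. This gives a holomorphic function on $\mathcal D$, which agrees with $g_\nu$ on an annulus around $|s|=|s^0|$ by the identity theorem. Lemma~\ref{lem:Conic} gives the contradiction.
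\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $n$ is odd, the previous proof applies with any $\sigma>\sigma_*$. Let $n$ be even. Take $t_0\in E$ such that $q_0$ is the point $s=0$ of the upper chart. By Lemma~\ref{lem:Twist}, $q_N$ is at infinity and the nonfree vertices are finite. So Proposition~\ref{pro:Slopes} applies for all large $\sigma$. It gives functions $G_1,G_2$ near the origin of $\Cset^4$ that vanish at the origin.

We choose the constants in the following order.
\begin{enumerate}
\item Take $\kappa<\min(\rme^{-\mu_0},\mu_0)$ so small that the closed polydisc of radius $\kappa$ lies in the domain of the $G_i$, and $|G_i|\le1/2$ on it. By Proposition~\ref{pro:Slopes}(iii), we may also assume that $G_i\ne0$ when $|s_i|=\kappa$ and the other variables vanish.
\item Take $\beta\le\kappa$ so small that $G_i\ne0$ when $|s_i|=\kappa$ and $|s_{3-i}|,|v_1|,|v_2|\le\beta$.
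\item Take $r<\beta/2$ so small that~(\ref{eq:Small}) holds and $|G_i|>2r^2$ on that compact set. Take $t_1\in E$ near $t_0$ with $|s_1|=3r/2$, and hence $|s_2|=3r/2$. For small $r$, its vertices are finite and nonisotropic, and it is as close to $t_0$ as Proposition~\ref{pro:Slopes}(ii) requires.
\item Take $\sigma$ so large that $V_\sigma$ is connected, $t_1\in V_\sigma$ and $\rme^{-\sigma}<r$. Take $R$ large enough for the parametrization above, and so that $B_R$ contains the compact sets $\{r\le|s|\le\kappa,\ |v|\le\beta\}$ of both charts.
\end{enumerate}

Consider a sequence of counterexamples for these $\sigma$ and $R$. We apply Lemma~\ref{lem:Removal} to the functions $G_{i,\nu}$, with $\nu$ large. The bound $|G_{i,\nu}|\le1$ and hypothesis (ii) follow from $G_{i,\nu}\to G_i$.

Let $\Phi_i$ be $v-f(\varphi)$ in case (a), and $F(x,y)$ in case (b), written in the chart of the $i$th free vertex. It is holomorphic for all $s\ne0$. This is the only place where we use that the perturbation is entire. Hypothesis (i) is clear in case (a), by the Cauchy estimates. In case (b) it follows from Rouch\'e's theorem and the factorization
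\[
F_0=c^2\sinh v\,\sinh(v+2\mu_0)\,\big(a^{-2}\cos^2\varphi+b^{-2}\sin^2\varphi\big),
\]
whose last factor vanishes only at $|s|=\rme^{-\mu_0}$. In both cases the graphs in (i) are pieces of the curve $\gamma_\nu$.

By (P), there are holomorphic discs of $n$-periodic points of $T_\nu$ that converge to a small disc of $E$ around $t_1$. Their free vertices describe nonconstant holomorphic discs in $\{r<|s_1|,|s_2|<2r\}$. These satisfy hypothesis (iii), by Proposition~\ref{pro:Slopes}(ii).

Thus $g_\nu$ extends to $|s|\le\kappa$, and Lemma~\ref{lem:Conic} gives the contradiction.
\end{proof}

We turn to the smooth families~(\ref{eq:Family}). It is proved in~\cite[\S\S2--4]{PR} that an $(m,n)$-resonant elliptical caustic can persist only if its Melnikov potential
\begin{equation}\label{eq:Melnikov}
L_1=2\lambda\sum_{j=0}^{n-1}\mu_1(\varphi_j)
\end{equation}
is constant. We need a converse. It is in the spirit of the constructions in~\cite{Inn,BZ}, and we include a proof.

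\begin{pro}\label{pro:Converse}
If $\mu_1$ is smooth and $L_1$ is constant, then $C$ persists for some smooth remainder in~(\ref{eq:Family}).
\end{pro}

\begin{proof}
We replace the angle $\varphi$ by $u=nt/4K\in\Rset/n\Zset$, with $t$ as in~(\ref{eq:Jacobi}). The vertices of an unperturbed polygon then form a coset of $\Zset$. Consider a table~(\ref{eq:Family}) and a real point $q$ near $Q$. By the transversality in the proof of Proposition~\ref{pro:Slopes}, there is a unique loop near the unperturbed counterclockwise polygons that leaves $q$, is reflected $n-1$ times, and returns to $q$.

Its length $W(q)$ is smooth in $q$ and $\epsilon$. The gradient of $W$ is $p^--p^+$, the difference of the incoming and outgoing unit vectors at $q$, which is nonzero and nearly normal to $Q$. On the table, $W$ is the subharmonic potential of~\cite[\S2]{PR}, so $W=L_0+\epsilon L_1+\Or(\epsilon^2)$ with constant $L_0$. Put $L=L_0+\epsilon L_1$. The level curve $W=L$ is then a smooth graph that differs from the table by $\Or(\epsilon^2)$. We use two facts, valid for small $\epsilon$.
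\begin{itemize}
\item If $W=L$ along an arc of the table, then the loops based on the arc obey the reflection law at their base points. They are periodic trajectories of length $L$, so $W=L$ at all their vertices.
\item Changing the table on a fixed arc of $u$-length less than one does not change $W$ near that arc.
\end{itemize}

Start with $\mu=\mu_0+\epsilon\mu_1$. Using a cutoff function, change it on $|u|\le1/3$ so that it agrees with the level curve $W=L$ on $|u|\le1/4$. The new table satisfies $W=L$ wherever $u$ is within $1/5$ of an integer. Next, replace its arc $1/10\le u\le9/10$ by the level curve $W=L$ of the new function $W$. This only changes the part $1/5\le u\le4/5$, so the result is smooth and has the form~(\ref{eq:Family}).

For the final table, $W=L$ on $1/10\le u\le9/10$. The same holds on $|u|\le1/6$, because the loops based there avoid the part just changed. The union of these arcs has length greater than one, so $W=L$ on the whole table. The loops therefore form a smooth invariant circle of periodic points, $\Or(\epsilon)$-close to the unperturbed one. Their envelope is the required caustic.
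\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:First}]
(i) Suppose that $C$ persists. The sum~(\ref{eq:Melnikov}) is holomorphic on the connected set $V_\sigma$ and is constant for real $t$, so it is constant on $V_\sigma$. Let $\tilde\mu(\varphi)=\mu_1(\varphi)$ if $n$ is odd, and $\tilde\mu(\varphi)=\mu_1(\varphi)+\mu_1(\varphi+\pi)$ if $n$ is even. On the annulus $\rme^{-\sigma}<|s|<\rme^{-\sigma_*}$ of either chart,
\[
\tilde\mu(\varphi_0)=\text{constant}-\sum_{0<j<n,\ j\ne N}\mu_1(\varphi_j).
\]
By Lemma~\ref{lem:Strip}, the right side is holomorphic in the whole disc $|s|<\rme^{-\sigma_*}$. So $\tilde\mu$ extends holomorphically to the Riemann sphere and is constant, contrary to the hypothesis.

(ii) By~(\ref{eq:Width}) and~(\ref{eq:Jacobi}), $\mu_1(\varphi_0)=1/\big(\sn^2(\rmi K'+h/2)-\sn^2t\big)$. This is an elliptic function with periods $2K$ and $2\rmi K'$, whose poles $\rmi K'\pm h/2$ are simple. Hence $L_1$ has periods $h$ and $2\rmi K'$, and has at most one simple pole in each period cell. So $L_1$ is constant, and Proposition~\ref{pro:Converse} applies. The function $\mu_1$ is holomorphic in $\Tset_{\sigma_*}$, $\pi$-periodic and nonconstant, so it meets all the hypotheses of (i) except $\sigma>\sigma_*$.

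(iii) Here $\varphi_{j+N}=\varphi_j+\pi$ and $\tilde\mu$ is constant. So $L_1$ is constant, and Proposition~\ref{pro:Converse} applies again.
\end{proof}

\end{document}
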